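\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Bir}{{\rm Bir}\,}

\title[Perron units and primitive automorphisms]{Every Perron unit is the dynamical degree of a primitive birational automorphism of a Calabi-Yau manifold}
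\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a real number greater than $1$ is the first dynamical degree of a birational automorphism of a Calabi-Yau manifold if and only if it is a weak Perron unit. Every Perron unit greater than $1$ is realized by a birational automorphism all of whose iterates are primitive. The manifolds are complete intersections with a cyclic symmetry in products of projective spaces.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are projective over $\C$. In \cite{Og18}, Oguiso gave a criterion for primitivity and used it to construct, in each dimension $n\ge 3$, a Calabi-Yau manifold with a primitive birational automorphism of first dynamical degree $(2n^2-1)+2n\sqrt{n^2-1}$. We are interested in the inverse problem: which numbers are first dynamical degrees on Calabi-Yau manifolds, and can they be realized by primitive maps? The main results are Theorems \ref{thm1} and \ref{thm2}.

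\begin{definition}\label{def1}
Let $f\in\Bir(X)$. A dominant rational map $\pi:X\dashrightarrow Z$ with connected general fibers is a {\it non-trivial $f$-equivariant fibration} if $0<\dim Z<\dim X$ and $\pi\circ f=f_Z\circ\pi$ for some $f_Z\in\Bir(Z)$. If no such $\pi$ exists, $f$ is {\it primitive}.
\end{definition}

For $X$ smooth of dimension $n$ and $H$ ample, the {\it first dynamical degree} of $f$ is
$$d_1(f):=\lim_{k\to\infty}\big((f^k)^*H.H^{n-1}\big)^{1/k}.$$
It is a birational invariant which does not depend on $H$ (\cite{DS05}). The term {\it Calabi-Yau manifold} is used in the strict sense: $X$ is smooth and simply connected, $K_X$ is trivial, and $H^0(\Omega_X^j)=0$ for $0<j<n$.

\begin{definition}\label{def2}
A real algebraic unit $\lambda>1$ is a {\it Perron unit} (resp. a {\it weak Perron unit}) if every Galois conjugate $\alpha\ne\lambda$ of $\lambda$ satisfies $|\alpha|<\lambda$ (resp. $|\alpha|\le\lambda$).
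\end{definition}

\begin{theorem}\label{thm1}
Let $\lambda$ be a Perron unit. Then there are a Calabi-Yau manifold $X$ and $f\in\Bir(X)$ such that $d_1(f)=\lambda$ and $f^k$ is primitive for every $k\ge1$. One can take $X$ and $f$ defined over $\Q$, and $\dim X$ arbitrarily large.
\end{theorem}

\begin{theorem}\label{thm2}
For a real number $\lambda>1$, the following are equivalent:
\begin{enumerate}
\item $\lambda$ is a weak Perron unit;
\item $\lambda=d_1(f)$ for a birational automorphism $f$ of a Calabi-Yau manifold;
\item $\lambda=d_1(f)$ for a primitive birational automorphism $f$ of a product of Calabi-Yau manifolds;
\item $\lambda=d_1(f)$ for a birational automorphism $f$ of a smooth projective variety which is an isomorphism in codimension one.
\end{enumerate}
\end{theorem}

In both theorems $\lambda$ itself is realized, without passing to a power. The largest real root of $x^k-x-1$ is a Perron unit which tends to $1$ as $k\to\infty$, and powers of Perron units are Perron units. Hence:

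\begin{corollary}\label{cor1}
The first dynamical degrees of primitive birational automorphisms of Calabi-Yau manifolds are dense in $[1,\infty)$. They include all Salem numbers and all Pisot units.
\end{corollary}

The situation is very different on surfaces. There a dynamical degree $d_1(f)>1$ is a Salem or a Pisot number, and is at least Lehmer's number (\cite{Mc07}, \cite{BC16}). Also $d_1(f^{-1})=d_1(f)$ on a surface, whereas Theorem \ref{thm1} covers units such as $\lambda=2\cos(\pi/7)$, which has a conjugate of modulus less than $1/\lambda$ and so forces $d_1(f^{-1})>d_1(f)$.

In higher dimension, earlier work on Calabi-Yau manifolds treats particular families: those of Wehler type (\cite{CO15}, \cite{Og19}, \cite{Og26}), where Salem numbers appear, and other complete intersections in products of projective spaces (\cite{Og18}, \cite{Ya22}, \cite{KP24}). The closest realization results we know come from abelian varieties. Every Salem number occurs on a simple abelian variety (\cite{Su23}). The square of a Pisot unit of degree $d\ge3$ is realized by a primitive automorphism of $E^d/\langle-1\rangle$, with $E$ an elliptic curve, but this quotient is not birational to a Calabi-Yau manifold (\cite{Og19}). Theorem \ref{thm2} is a Calabi-Yau counterpart of the realization of weak Perron numbers by non-negative integral matrices (Lind \cite{Li84}), by interval maps and free group automorphisms (Thurston \cite{Th14}), and by polynomial automorphisms (Blanc and van Santen \cite{BvS22}).

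The dimension of our manifolds depends on $\lambda$ and is very large; we prove nothing about a fixed dimension. We also leave open whether a weak Perron unit which is not a Perron unit can be realized by a primitive map on a single Calabi-Yau manifold.

In Section 2 we attach a Calabi-Yau manifold to a weighted graph with a free action of $\Z/N$. Each vertex gives a birational involution, as in \cite{CO15}, \cite{Og18}, \cite{Ya22}. The map $f$ is a product of some of these involutions and the generator of $\Z/N$. The use of a cyclic symmetry to obtain slow growth is borrowed from Penner \cite{Pe91}. In Section 3 we compute $d_1(f)$ and prove that $f$ is primitive. The criterion of \cite{Og18}, \cite{Og26} is not available here, since we have no irreducibility on $N^1(X)_\Q$; we use the Coxeter group generated by the involutions instead. In Section 4 we construct, for a given $\lambda$, a graph with $d_1(f)=\lambda$. Theorem \ref{thm2} is proved in Section 5.

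\begin{remark}\label{rem1}
We use the following known facts, for $X$ smooth and $f\in\Bir(X)$.
\begin{enumerate}
\item If $K_X$ is trivial, then $f$ is an isomorphism in codimension one (see \cite{Ka08}).
\item If $f$ is an isomorphism in codimension one, then $f^*\in{\rm GL}(N^1(X))$, pull-back is functorial for such maps, and $d_1(f)$ is the spectral radius of $f^*$. As $f^*$ preserves the pseudo-effective cone, $d_1(f)$ is an eigenvalue of $f^*$ (\cite{Br67}).
\item If $f$ has a non-trivial equivariant fibration whose general fiber is of general type, then the orbit of a very general point is not Zariski dense (\cite{LB19}, \cite[Proposition 2.5]{Og18}, \cite[Theorem 4.1]{Og26}). In that case some positive power of $f$ preserves a non-constant rational function (\cite[Th\'eor\`eme 4.1]{AC08}).
\end{enumerate}
\end{remark}

\section{Construction of the manifolds.}

Fix positive integers $p$ and $N$. Put $A:=\{1,\dots,p\}$, $I:=A\times\Z/N$ and $\sigma(a,t):=(a,t+1)$. We call $(a,t)\in I$ a {\it vertex} of {\it type} $a$.

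\begin{definition}\label{def21}
A {\it network} on $I$ consists of integers $m_{ij}=m_{ji}\ge0$ $(i,j\in I)$ and a map $s:I'\to I$ defined on a subset $I'\subset I$, all compatible with $\sigma$, such that the integers
$$c_{ij}:=2m_{ij}+[s(i)=j]+4\,[s(j)=i]$$
satisfy (N1) and (N2) below. Here a bracket is $1$ if the statement in it holds, and $0$ otherwise.
\begin{enumerate}
\item[(N1)] $c_{ij}=0$ if $i$ and $j$ have the same type.
\item[(N2)] For each $i$ there is $j$ with $c_{ij}=c_{ji}=2m_{ij}$ and $m_{ij}\ge 2N+8$.
\end{enumerate}
We call $i$ and $j$ {\it adjacent} if $c_{ij}>0$, and write $\Gamma$ for the resulting graph on $I$.
\end{definition}

Adjacent vertices satisfy $c_{ij}c_{ji}\ge4$. Given a network, set
$$n_i:=1+\sum_jm_{ij}+|s^{-1}(i)|\ \ge\ 2N+9,\qquad \bP:=\prod_{i\in I}\BP^{n_i}.$$
Let $x_i=(x_{i,0}:\dots:x_{i,n_i})$ be the coordinates of the $i$-th factor and $h_i$ its hyperplane class. Consider the following set $\sE$ of equations on $\bP$:
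\begin{itemize}
\item for each $i$, one equation $q_i$, of class $2h_i+h_{s(i)}$ if $i\in I'$ and of class $2h_i$ otherwise;
\item for each unordered pair $\{i,j\}$, $m_{ij}$ bilinear equations of class $h_i+h_j$.
\end{itemize}
Exactly $n_i$ equations involve $x_i$. One of them, $q_i$, is quadratic in $x_i$ and the others are linear in $x_i$. So the sum of all the classes is $-K_\bP$.

By (N1), $\sigma$ acts freely on $\sE$, and each $\sigma$-orbit contains at most one equation involving a given $x_i$. A {\it system} is a family of forms $F=(F_e)_{e\in\sE}$ of these classes such that $F_{\sigma e}$ is obtained from $F_e$ by replacing every $x_i$ with $x_{\sigma i}$. Thus a system is an arbitrary choice of one form for each orbit. The systems form a vector space $\sF$ defined over $\Q$.

From now on $X\subset\bP$ is the zero locus of a general $F\in\sF$; we may take $F$ with rational coefficients. Its expected dimension is $n:=\sum_{\{i,j\}}m_{ij}+|I'|$.

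Since each form is used $N$ times, Bertini's theorem does not show that $X$ is smooth. We use instead a degeneration in the manner of Viro and of \cite{GKZ94}, with weights modelled on Sturmfels' sorting order \cite[Chapter 14]{St96}.

\begin{lemma}\label{lem21}
For general $F\in\sF$ and every $\sE'\subset\sE$, the differentials of the $F_e$ $(e\in\sE')$ are linearly independent at each common zero of these forms in $\bP$.
\end{lemma}

\begin{proof}
The condition is Zariski open. So it is enough to find one such system over the field of Puiseux series in a variable $\varpi$.

Give each equation one {\it slot} for each factor of its monomials, and attach a slot $\nu$ to the corresponding vertex $i(\nu)$. For instance, $q_i$ has two slots attached to $i$, and a third attached to $s(i)$ if $i\in I'$. Choose integers $r(\nu)$, invariant under $\sigma$, which are distinct for distinct slots attached to the same vertex. This is possible as $\sigma$ acts freely on $I$.

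A {\it term} is a pair $(e,k)$, where $k=(k_\nu)$ assigns an index $0\le k_\nu\le n_{i(\nu)}$ to each slot of $e$. Its {\it monomial} is $\mu_e\prod_\nu x_{i(\nu),k_\nu}$, where $\mu_e$ is a new variable. Its {\it weight} is
$$\omega(e,k):=-D\sum_\nu r(\nu)k_\nu-\sum_{\{\nu,\nu'\}}k_\nu k_{\nu'},$$
where $D>6\max n_i^2$ is a fixed integer and the last sum is over the pairs of distinct slots of $e$. We take the system
$$F_e:=\sum_k\varpi^{\omega(e,k)}\prod_\nu x_{i(\nu),k_\nu}.$$

\begin{claim}\label{cl21}
Among the finite multisets of terms with a given product of monomials, only one has the least total weight.
\end{claim}

\begin{proof}
Take a multiset of least weight. Suppose that two slots $\nu,\nu'$ attached to the same vertex, with $r(\nu)<r(\nu')$, carry indices $k>k'$ respectively, in the same member or in two members. Exchanging these two indices keeps the product of monomials. It lowers the linear part of the weight by at least $D$ and changes the quadratic part by less than $D$. This is impossible.

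Hence at each vertex the indices are distributed among the slots in increasing order. The number of indices carried by a slot of $e$ is the exponent of $\mu_e$. So the product of monomials determines the multiset of indices carried by each slot.

Suppose next that two members $(e,k)$ and $(e,k')$ are incomparable for the componentwise order. Replacing $k,k'$ with their componentwise minimum and maximum keeps the product of monomials and the linear part, and strictly lowers the quadratic part. So the members with a given $e$ form a chain. A chain is determined by the multisets of indices in its slots.
\end{proof}

Assume that the lemma fails for this system. Then there are non-zero vectors $x_i$ and a non-zero vector $(\mu_e)$ with $\mu_eF_e(x)=0$ for all $e$ and $\sum\mu_e\,dF_e(x)=0$. Let $z_{e,k}$ be $\varpi^{\omega(e,k)}$ times the value of the monomial of $(e,k)$ at $(x,\mu)$. The $z_{e,k}$ are not all zero. Applying $\mu_e\partial/\partial\mu_e$ and $x_{i,l}\partial/\partial x_{i,l}$ to $\sum\mu_eF_e$, we get
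$$\sum_{(e,k)}z_{e,k}\cdot(\text{exponent vector of the monomial of }(e,k))=0.$$
Let $T$ be the set of terms for which $z_{e,k}$ has the least valuation. Taking leading coefficients, we see that the exponent vectors of the terms in $T$ are linearly dependent. So there are two distinct multisets of terms from $T$ with the same product of monomials.

This product does not vanish at $(x,\mu)$, and all multisets with this product have the same cardinality. For any of them, the sum of the valuations of the $z_{e,k}$ is the total weight plus a constant. Hence both multisets from $T$ have the least total weight, contrary to Claim \ref{cl21}.
\end{proof}

\begin{lemma}\label{lem22}
$X$ is a simply connected smooth variety of dimension $n$ with trivial canonical class, and ${\rm Pic}\,(X)=N^1(X)=\bigoplus_{i\in I}\Z h_i$. It is the product of Calabi-Yau manifolds indexed by the connected components of $\Gamma$.
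\end{lemma}

\begin{proof}
As each $x_i$ occurs in $n_i$ equations, we can solve the equations one vertex at a time; so $X\ne\emptyset$. By Lemma \ref{lem21} and adjunction, $X$ is smooth of dimension $n$ and $K_X$ is trivial.

The equations are not ample, so we adapt Bott's proof of the Lefschetz theorem \cite{Bo59}. Using Fubini-Study metrics, put $\varphi_e:=\|F_e\|^4$ and $\varphi:=\sum\varphi_e$ on $\bP$. Let $x\notin X$ be a critical point of $\varphi$. Let $S$ be the set of equations with $F_e(x)\neq0$, and $I(S)$ the set of vertices which they involve. The other $\varphi_e$ vanish to order four at $x$. Consider the tangent vectors at $x$ along the factors in $I(S)$ which are killed by $\partial\log\varphi_e$ for all $e\in S$. On this subspace the Levi form of $\varphi$ is $\sum_{e\in S}\varphi_e\,\partial\bar\partial\log\varphi_e$, which is negative definite. We have
$$|S|\le\sum_{i\in I(S)}\Big(1+\frac12\sum_jm_{ij}\Big)\le\sum_{i\in I(S)}\frac{n_i+1}2,$$
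so the subspace has complex dimension at least $\sum_{i\in I(S)}(n_i-1)/2\ge4$. Hence the Hessian of $\varphi$ at $x$ has index at least $4$.

As $\varphi$ is real analytic, $X$ is a deformation retract of $\{\varphi\le\epsilon\}$ for small $\epsilon>0$. After perturbing $\varphi$ to a Morse function on $\{\varphi\geq\epsilon\}$ (see \cite[Section 22]{Mi63}), we find that $\bP$ is obtained from $X$, up to homotopy, by attaching cells of dimension at least $4$. So $X$ is connected and simply connected, and $H^2(X,\Z)=\bigoplus\Z h_i$. The assertion on ${\rm Pic}\,(X)$ follows.

Clearly $X$ is the product of the varieties defined by the components of $\Gamma$, so we may treat each component separately and assume $\Gamma$ connected. The Koszul resolution of $\sO_X$ is a sum of line bundles $\sO_\bP(-\sum_{e\in S}[e])$ with $S\subset\sE$, where $[e]$ is the class of $e$. The degree of such a bundle on the $i$-th factor lies between $-(n_i+1)$ and $0$. By the K\"unneth formula it is acyclic unless, for each $i$, the set $S$ contains all or none of the equations involving $x_i$. By connectedness this means $S=\emptyset$ or $S=\sE$. Thus $H^j(\sO_X)=0$, and hence $H^0(\Omega^j_X)=0$, for $0<j<n$.
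\end{proof}

For $J\subset I$, let $Y_J\subset\prod_{k\notin J}\BP^{n_k}$ be defined by the equations which involve no vertex of $J$. The projection $\pi_J:X\to Y_J$ is surjective, again because we can solve for one vertex at a time. By Lemma \ref{lem21}, $Y_J$ is smooth, and $n-\dim Y_J$ is the number of equations involving two vertices of $J$. We need two cases.

If $J=\{i,j\}$ with $i,j$ adjacent, the general fiber of $\pi_J$ is a smooth complete intersection of positive dimension in $\BP^{n_i}\times\BP^{n_j}$. The Koszul argument above shows that it is connected.

If $J=\{i\}$, then $\pi_i:=\pi_{\{i\}}$ is generically finite of degree two. Let $\tau_i\in\Bir(X)$ be its covering involution.

\begin{lemma}\label{lem23}
The locus where $\pi_i$ is not finite has codimension at least two in $X$. Moreover
$$\tau_i^*h_j=h_j\quad(j\ne i),\qquad\tau_i^*h_i=-h_i+\sum_jc_{ij}h_j.$$
\end{lemma}

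\begin{proof}
For the first assertion we show that the pairs $(F,x)$ such that $F(x)=0$ and $\pi_i$ is not finite at $x$ form a set of dimension at most $\dim\sF+n-2$. Write $n_a$ for $n_{(a,t)}$. Stratify $\bP$ by the numbers $k_a\ge0$, where $N-k_a$ is the rank of the $N$ vectors $x_{(a,t)}$.

A stratum has codimension $\sum_ak_a(n_a+1-N+k_a)$. At a point of it, an orbit of bilinear equations between the types $a$ and $b$ imposes at least $N-\min(k_a,k_b)\ge N-(k_a+k_b)/2$ conditions on $F$. The orbit of $q_{(a,t)}$ imposes at least $N-k_a$ conditions. So at most $\sum_ak_a(n_a+1)/2$ conditions are lost in all. The pairs $(F,x)$ with $F(x)=0$ over this stratum therefore have dimension at most
$$\dim\sF+n-\sum_ak_a\Big(\frac{n_a+1}2-N+k_a\Big).$$
This is at most $\dim\sF+n-2$ unless all $k_a$ vanish.

Now fix $x$ with all $k_a=0$. The condition $F(x)=0$ has codimension $|\sE|$; let $F$ vary subject to it. Let $V_i:=\C^{n_i+1}$. The $n_i-1$ equations which are linear in $x_i$ restrict, on the fiber through $x$, to linear forms on $V_i/\C x_i$. These forms can be prescribed arbitrarily, independently of each other and of $q_i$. Indeed, the equations lie in distinct orbits. If such an equation has degree $k$ in its other vertex $j$, we may add $\ell\cdot\ell_j^k$ to it. Here $\ell$ is any linear form on $V_i$ vanishing at $x_i$, and $\ell_j$ is a linear form equal to $1$ at $x_j$ and to $0$ at the other points of the same type.

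So, outside a set of codimension two, these forms cut out a line $\Lambda\subset\BP^{n_i}$ through $x_i$ which contains no other point $x_{i'}$ of the type of $i$. For each such $i'$ there is a quadric vanishing on $\Lambda$ and at all points of this type except $x_{i'}$, but not at $x_{i'}$: take a product of two linear forms. Thus the vanishing of $q_i$ on $\Lambda$ imposes two more conditions on $F$. (If $i\in I'$, multiply these quadrics by a general linear form in $x_{s(i)}$.) When $q_i$ does not vanish on $\Lambda$, the fiber of $\pi_i$ is finite. This proves the first assertion.

It follows that $h_i+\tau_i^*h_i=\pi_i^*\pi_{i*}h_i$. Write the class of an equation $e$ involving $x_i$ as $d_eh_i+\ell_e$, with $\ell_e$ a combination of the other $h_j$. Then $X$ has class $\prod_e(d_eh_i+\ell_e)$ in $Y_{\{i\}}\times\BP^{n_i}$, and $\prod_e d_e=2$. Hence
$$\pi_{i*}h_i=\sum_e\frac{2}{d_e}\,\ell_e=\sum_jc_{ij}h_j.$$
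Finally $\tau_i^*h_j=h_j$ for $j\neq i$, as $\tau_i$ does not change $x_j$.
\end{proof}

\section{The dynamical degree and primitivity.}

We keep the notation of Section 2. The formula $(\sigma_Xx)_i:=x_{\sigma i}$ defines an automorphism $\sigma_X$ of $X$. We study
\begin{equation}\label{eq31}
f:=\sigma_X\circ\tau_{(p,0)}\circ\dots\circ\tau_{(1,0)}\in\Bir(X).
\end{equation}
As $\tau_i\circ\sigma_X=\sigma_X\circ\tau_{\sigma i}$ and $\sigma_X^N={\rm id}$, the iterate $f^N$ is a product of all the $\tau_i$, each taken once.

Define a $p\times p$ matrix $C(z)$ with zero diagonal by
$$C(z)_{ab}:=\sum_\delta c_{(a,0),(b,-\delta)}\,z^{-\delta},$$
where $0\le\delta\le N-1$ if $b<a$, and $1\le\delta\le N$ if $b>a$.

\begin{proposition}\label{prop31}
The eigenvalues of $f^*|N^1(X)$ are the numbers $z\ne0$ for which
\begin{equation}\label{eq32}
(1+z^{-N})\,w=C(z)\,w
\end{equation}
has a solution $w\ne0$. Suppose that $\lambda>1$, that $\lambda^N\ge pN$, and that for $z=\lambda$ there is a solution with positive entries. Then $d_1(f)=\lambda$.
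\end{proposition}

\begin{proof}
Record a linear form $u$ on $N^1(X)_\C$ by the numbers $u_a(t):=u(h_{(a,t)})$ for $-N\le t\le-1$. By Lemma \ref{lem23}, $u\circ f^*$ is computed as follows. For $a=1,\dots,p$ in this order, replace $u_a(-N)$ with
$$u_a(0):=-u_a(-N)+\sum_{b,\delta}c_{(a,0),(b,-\delta)}\,u_b(-\delta),$$
where $\delta$ ranges as above. Then replace every $u_a(t)$ with $u_a(t+1)$. So $u\circ f^*=zu$ if and only if $u_a(t)=w_az^t$ for $-N\le t\le0$, with $w$ a solution of (\ref{eq32}).

Let $w$ be the positive solution for $\lambda$, and assume that $\mu:=d_1(f)>\lambda$. By Remark \ref{rem1} (2), (\ref{eq32}) has a solution $w'\ne0$ for $z=\mu$. Choose $a$ for which $|w'_a|\,w_a^{-1}(\lambda/\mu)^{a/p}$ is maximal. Every pair $(b,\delta)$ in the $a$-th row satisfies $\delta+(a-b)/p\ge1/p$. Comparing the $a$-th rows of the two equations gives
$$1+\mu^{-N}\le(\lambda/\mu)^{1/p}(1+\lambda^{-N}).$$
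This is impossible, because $z^{1/p}(1+z^{-N})$ is strictly increasing where $z^N\ge pN$.
\end{proof}

Let $\sW\subset\Bir(X)$ be the group generated by the $\tau_i$. Let $W\subset{\rm GL}(N^1(X))$ be the group generated by the reflections $r_i:=\tau_i^*$. The map $u\mapsto(u^*)^{-1}$ is a homomorphism from $\sW$ onto $W$. For $D=\sum a_jh_j$ we have
$$r_i(D)=D+a_i\alpha_i,\qquad\alpha_i:=-2h_i+\sum_jc_{ij}h_j.$$
For $i\ne j$, either $c_{ij}=c_{ji}=0$, or both are positive with product at least $4$. In this situation Vinberg's theorem \cite[Theorems 1, 2]{Vi71} gives:
\begin{enumerate}
\item[(V1)] $W$ has defining relations $r_i^2=1$, and $r_ir_j=r_jr_i$ for $i,j$ not adjacent.
\item[(V2)] If all $a_j\ge0$, the stabilizer of $\sum a_jh_j$ in $W$ is generated by the $r_j$ with $a_j=0$.
\end{enumerate}
Let $i$ and $j$ be adjacent. By (V1), sending $r_k$ to $1$ for $k\ne i,j$ defines a homomorphism
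$$\rho_{ij}:\sW\to W\to\langle r_i,r_j\rangle$$
onto an infinite dihedral group. The element $\rho_{ij}(f^N)$ is $r_ir_j$ or $r_jr_i$, and has infinite order.

\begin{lemma}\label{lem31}
For each effective class $D\in N^1(X)$ there is $u\in\sW$ such that all coefficients of $u^*D$ are non-negative.
\end{lemma}

\begin{proof}
Let $\{i,j\}$ be a pair as in (N2), and $m:=m_{ij}$. The general fiber of $\pi_{\{i,j\}}$ is the intersection, in some $\BP^{m+1}\times\BP^{m+1}$, of divisors of bidegrees $(2,0)$, $(0,2)$ and $m$ divisors of bidegree $(1,1)$. Cut it with $m-1$ general members of $|h_i+h_j|$. The resulting curves cover $X$. They have the same positive degree on $h_i$ and $h_j$, and degree zero on the other $h_k$.

So the linear form $v_{ij}(\sum a_kh_k):=a_i+a_j$ is non-negative on effective classes. Also $v_{ij}(\alpha_k)\ge0$ for all $k$, with strict inequality for $k=i,j$. The sum $v$ of all the $v_{ij}$ is therefore integral, non-negative on effective classes, and positive on every $\alpha_k$. If the coefficient of $h_k$ in an effective class $D$ is negative, then $r_k(D)$ is effective and $v(r_k(D))<v(D)$. This can happen only finitely many times in succession.
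\end{proof}

\begin{lemma}\label{lem32}
No positive power of $f$ fixes a non-zero effective class.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{lem31}, a conjugate $g$ in $\sW$ of a positive power of $f^N$ fixes a non-zero class $\sum a_kh_k$ with all $a_k\ge0$. Choose $i$ with $a_i>0$, and $j$ adjacent to $i$. By (V2) we have $\rho_{ij}(g)\in\{1,r_j\}$. But $\rho_{ij}(g)$ has infinite order.
\end{proof}

\begin{proposition}\label{prop32}
\begin{enumerate}
\item If $\Gamma$ is connected, then $f^k$ is primitive for all $k\ge1$.
\item If $\sigma$ permutes the components of $\Gamma$ transitively, then $f$ is primitive.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi:X\dashrightarrow Z$ be a non-trivial $f^k$-equivariant fibration, where $k=1$ in case (2). We may assume that $Z$ is smooth. Choose a resolution $\nu:\tilde X\to X$ such that $\tilde\pi:=\pi\circ\nu$ is a morphism, and a very ample divisor $H$ on $Z$. Put $L:=\nu_*\tilde\pi^*H$, a non-zero effective class.

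We first show that $L$ is not big; compare \cite[Claim 2.2]{Og18}. The divisor $\nu^*L-\tilde\pi^*H$ is $\nu$-exceptional, and $K_{\tilde X}$ is effective and contains every exceptional divisor. So, if $L$ were big, then $K_{\tilde X}$ would be big on the general fiber of $\tilde\pi$. By Remark \ref{rem1} (3), a power of $f$ would preserve a non-constant rational function. It would fix the class of the polar divisor, contrary to Lemma \ref{lem32}.

For an effective class $D$, let $\mathcal K(D)\subset\C(X)$ be the field generated by the ratios of sections of $mD$, $m\geq1$. Call a prime divisor of $X$ vertical if its strict transform does not dominate $Z$. The class $L$ is a sum of vertical divisors, $f^{\pm k}$ permutes the vertical divisors, and for each vertical $D$ the class $mL-D$ is effective for large $m$. Hence $\mathcal K(L)$ is stable under $(f^{\pm k})^*$.

By Lemma \ref{lem31}, choose $u\in\sW$ such that $u^*L=\sum a_ih_i$ with all $a_i\ge0$. Put $\mathcal K:=\mathcal K(u^*L)=u^*\mathcal K(L)$. By Stein factorization, $\mathcal K$ is the algebraic closure in $\C(X)$ of the field generated by the affine coordinates of the $x_i$ with $a_i>0$. It is preserved by $g:=u^{-1}\circ f^{kN}\circ u\in\sW$. Let $S$ be the set of all $i$ such that the affine coordinates of $x_i$ lie in $\mathcal K$. Then $S\ne\emptyset$ as $L\ne0$, and $S\ne I$ as $L$ is not big.

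\begin{claim}\label{cl31}
$S$ is a union of connected components of $\Gamma$.
\end{claim}

\begin{proof}
Let $\Pi\subset\sW$ be the subgroup acting trivially on $\mathcal K$. It is normalized by $g$.

Let $j\notin S$. If all neighbors of $j$ were in $S$, the equations involving $x_j$ would make $x_j$ algebraic over $\mathcal K$, and $j$ would be in $S$. So $j$ has a neighbor $j'\notin S$. The general fiber of $\pi_{\{j,j'\}}$ is smooth and connected, so $\C(Y_{\{j,j'\}})$ is algebraically closed in $\C(X)$. Hence this field contains $\mathcal K$. As $\tau_j$ acts trivially on it, $\tau_j\in\Pi$.

On the other hand, $\Pi$ fixes $\sum_{i\in S}h_i$. By (V2), its image in $W$ lies in the subgroup generated by the $r_j$ with $j\notin S$.

Suppose that $i\in S$ and $j\notin S$ are adjacent. Then $\rho_{ij}(\Pi)=\{1,r_j\}$, so $\rho_{ij}(g)$ commutes with $r_j$. But an element of infinite order in an infinite dihedral group commutes with no reflection.
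\end{proof}

Since $\emptyset\ne S\ne I$, the claim proves (1). In case (2), it shows that $\mathcal K$ is the function field of the factor of $X$ corresponding to $S$. This field is stable under $\sW$, so $\mathcal K=\mathcal K(L)$. It is then stable under $f$, and hence under $\sigma_X$. Thus $\sigma S=S$, contrary to transitivity.
\end{proof}

\section{Proof of Theorem \ref{thm1}.}

In this section $\lambda$ is a Perron unit of degree $r$. We construct a connected network for which (\ref{eq32}) has a positive solution at $z=\lambda$. It has a bounded number of short edges at each vertex, and many long edges, which join vertices about $N/2$ apart. The short edges compensate for the conjugates of $\lambda$ of small modulus. The multiplicities of the long edges are then adjusted so that (\ref{eq32}) holds exactly. As in \cite{Li84}, the Perron property is what makes these multiplicities positive.

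Write $\theta$ for $\lambda$ regarded as an element of the abstract ring $R:=\Z[\lambda]$, and put $R_\R:=R\otimes\R$. Note that $\theta^{-1}\in R$. For $x\in R_\R$, let $x_\lambda\in\R$ be its image under $\theta\mapsto\lambda$, and similarly for vectors and matrices. Let $\epsilon\in R_\R$ be the idempotent with $\epsilon x=x_\lambda\epsilon$ for all $x$. As $\lambda$ is a Perron unit,
\begin{equation}\label{eq41}
\lambda^{-M}\theta^M\to\epsilon\qquad(M\to\infty).
\end{equation}

Let $B$ be a finite totally ordered set. An {\it arrow} $b\to a$ in $B$ carries a {\it delay} $\delta\in\Z_{\ge0}$ and a {\it label} $(\alpha,\beta)\in\{(2,2),(1,4),(4,1)\}$. We allow $a=b$, and allow $\delta=0$ only if $b<a$. An arrow labelled $(1,4)$ is {\it owned} by its head $a$, and one labelled $(4,1)$ by its tail $b$. A {\it diagram} is a finite family of arrows in which each element of $B$ owns at most one arrow. It defines two $B\times B$ matrices over $R$:
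$$U:=1-\sum_{b\to a}\alpha\,\theta^{-\delta}E_{ab},\qquad V:=1-\sum_{b\to a}\beta\,\theta^{\delta}E_{ba},$$
where the $E_{ab}$ are the matrix units.

Put $J:=2r$. A matrix Laurent polynomial $Q(z)=\sum_{|k|\le J}Q^{(k)}z^k$ of size $B\times B$ is {\it admissible} if $Q(z)^t=Q(z^{-1})$. It is {\it positive} if all entries of all $Q^{(k)}$, $|k|\le J$, are positive. Put $\chi(z):=\sum_{|k|\le J}z^k$.

\begin{proposition}\label{prop41}
There are a diagram and a positive admissible real $Q_0$ with the following property. For an infinite set of positive integers $M$, there are an admissible integral $Q_M$ and $w\in R^B$ such that $w_\lambda$ has positive entries,
\begin{equation}\label{eq42}
(\theta^MU+\theta^{-M}V)\,w=2\,Q_M(\theta)\,w,
\end{equation}
and $\lambda^{-M}Q_M\to Q_0$ as $M\to\infty$ in this set.
\end{proposition}

We distinguish two cases.

\begin{proof}[Proof when $1/\lambda$ is a conjugate of $\lambda$]
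Take $B=\{1,2\}$ and no arrows, so that $U=V=1$. Let $R_0:=\Z[\theta+\theta^{-1}]$ and $T_M:=\theta^M+\theta^{-M}\in R_0$. Let $\epsilon_0\in R_0\otimes\R$ be the idempotent of the embedding $x\mapsto x_\lambda$. All conjugates other than $\lambda^{\pm1}$ have modulus strictly between $1/\lambda$ and $\lambda$. Hence $\lambda^{-M}T_M\to\epsilon_0$.

The sequence $T_M$ is purely periodic modulo $2R_0$, and $T_0=2$. So we may restrict to the infinitely many $M$ with $T_M\in2R_0$. For any $c,w_1,w_2\in R_0$, the symmetric matrix
$$Q:=\frac{T_M}2\begin{pmatrix}1&0\\0&1\end{pmatrix}+c\begin{pmatrix}-w_2^2&w_1w_2\\w_1w_2&-w_1^2\end{pmatrix}$$
has entries in $R_0$ and satisfies $2Qw=T_Mw$.

The elements $1$ and $\theta^k+\theta^{-k}$ $(1\le k\le J)$ generate $R_0$ as a group. Their linear combinations with positive real coefficients form an open cone $\mathcal C\subset R_0\otimes\R$. Put $g:=\chi(\theta)/(4\chi(\lambda))\in\mathcal C$, $\bar w:=(1,2\epsilon_0-1)$ and $\bar c:=(2\epsilon_0-1)g$. Since $(2\epsilon_0-1)^2=1$ and $\epsilon_0g=\epsilon_0/4$, we have
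$$\bar c\,\bar w_1\bar w_2=g,\qquad\epsilon_0/2-\bar c\,\bar w_1^2=\epsilon_0/2-\bar c\,\bar w_2^2=g.$$
Fix a large real number $T$ and $w\in R_0^2$ with $w/T$ close to $\bar w$. Then $w_\lambda$ is positive. For each $M$, take $c\in R_0$ at bounded distance from $\lambda^M\bar c/T^2$. The entries of $\lambda^{-M}Q$ then converge to elements close to $g$, hence in $\mathcal C$.

Writing these limits with positive coefficients gives $Q_0$. Now lift the entries of $Q$ to the generators above. There is a real lift equal to $\lambda^MQ_0+o(\lambda^M)$, and there is an integral lift at bounded distance from it. The latter is $Q_M$.
\end{proof}

\begin{proof}[Proof when $1/\lambda$ is not a conjugate of $\lambda$]
{\it Step 1: the diagram.} Let $\Delta$ be a large integer with $\theta^\Delta\equiv1$ modulo $2R$. Write
$$\frac{\theta^{-\Delta}-1}2=\sum_{k=0}^{r-1}a_k\theta^k,\qquad a_k=\sum_{\ell=0}^La_{k\ell}\,4^\ell,$$
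with integers $|a_{k\ell}|\le3$ and $1\le L=O(\Delta)$. Let $B$ consist of two copies $b_+,b_-$ of each $b\in\{*,0,1,\dots,L\}$, ordered first by $b$. For each sign $\eta=\pm$, take the following arrows:
\begin{itemize}
\item one arrow $0_\eta\to0_\eta$ of delay $\Delta$ and label $(4,1)$;
\item for $1\le\ell\le L$, one arrow $(\ell-1)_\eta\to\ell_\eta$ of delay $0$ and label $(1,4)$;
\item for each $(k,\ell)$, $|a_{k\ell}|$ arrows $\ell_\eta\to0_{\eta\cdot{\rm sgn}(a_{k\ell})}$ of delay $\Delta+k$ and label $(2,2)$.
\end{itemize}
This is a diagram, and no arrow meets $*_\pm$.

Define $y\in R^B$ by $y_{b_\eta}:=\eta\,y_b$, where $y_*:=0$, $y_0:=1$ and
$$y_\ell:=2\theta^\Delta\sum_{\ell'\ge\ell}\sum_k4^{\ell'-\ell}a_{k\ell'}\theta^k\qquad(1\le\ell\le L).$$
Then $Vy=0$. Indeed, the row of $\ell_+$ for $\ell\geq1$ reads $y_\ell=4y_{\ell+1}+2\sum_ka_{k\ell}\theta^{\Delta+k}$, with $y_{L+1}:=0$. The row of $0_+$ reads $1=\theta^\Delta+2\theta^\Delta\sum_ka_k\theta^k$. Both hold, and the rows of sign $-$ are their negatives.

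Define $\xi\in\R^B$ by $\xi_{*_\pm}:=1$ and $\xi_{\ell_\pm}:=1+\ell/(L+1)$, and put $d:=U_\lambda\xi$. Then $d_{b_+}=d_{b_-}$ for all $b$. We have $d_{*_\pm}=1$, $d_{\ell_\pm}=1/(L+1)$ for $\ell\ge1$, and
$$d_{0_\pm}\ge1-\big(4+12r(L+1)\big)\lambda^{-\Delta}.$$
We fix $\Delta$ so large that all entries of $d$ are positive.

\smallskip
{\it Step 2: the values of admissible polynomials.} Let $m^*(z)$ be the minimal polynomial of $1/\lambda$. By assumption $m^*(\theta)\ne0$, so there is a positive integer $q\in2m^*(\theta)R$. For a real matrix polynomial $G(z)$ of degree less than $r$, the polynomial
$$Q(z):=m^*(z)G(z)+m^*(z^{-1})G(z^{-1})^t$$
is admissible, and $Q(\theta)=m^*(\theta)G(\theta)$. Consequently:
\begin{enumerate}
\item[(a)] every matrix over $R_\R$ is $Q(\theta)$ for a real admissible $Q$;
\item[(b)] every matrix $Z$ with entries in $qR$ is $2Q(\theta)$ for an integral admissible $Q$ with coefficients $O(\|Z\|)$.
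\end{enumerate}

\smallskip
{\it Step 3: a positive real solution.} For $v\in R_\R^B$, consider the linear map
$$\Phi_v(Q):=\big(2Q(\theta)v,\ 2Q(\theta)y\big)\in R_\R^B\oplus R_\R^B$$
on real admissible polynomials. Put $\xi'_{b_\eta}:=\eta\,\xi_{b_\eta}$ and $\bar v:=\epsilon\xi+(1-\epsilon)\xi'$. The matrix with columns $\bar v$ and $y$ has the row $(1,1)$ at $0_+$ and the row $(1,0)$ at $*_+$. So $\Phi_{\bar v}$ is surjective by (a).

The polynomial
$$\bar Q(z):=\frac{\chi(z)}{2\chi(\lambda)\,d^t\xi}\ d\,d^t$$
is admissible and positive. As $d^t\xi'=0$ and $d^ty=0$, we have $\Phi_{\bar v}(\bar Q)=(\epsilon d,0)=(\epsilon U\bar v,0)$. By continuity, every $v$ close to $\bar v$ has these three properties: $v_\lambda$ is positive, $\Phi_v$ is surjective, and
\begin{equation}\label{eq43}
\Phi_v(Q_0)=(\epsilon Uv,0)\quad\text{for some positive admissible }Q_0.
\end{equation}
The properties are unchanged if $v$ is multiplied by a positive real number. Since $\bar v_{0_+}=\bar v_{*_+}$, we can therefore fix $v\in R^B$ which has them, and which in addition satisfies
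$$v_{*_+}=v_{0_+},\qquad v_b\equiv-y_b\pmod{qR}\quad(b\ne*_\pm).$$

\smallskip
{\it Step 4: an integral solution.} Let $M$ and $K=K(M)$ be multiples of the order of $\theta$ in $(R/qR)^\times$, with $K\to\infty$ and $K=o(M)$ as $M\to\infty$. Put
$$w:=v+\theta^{K-M}y.$$
Then $w_\lambda$ is positive for large $M$. As $Vy=0$, the left side of (\ref{eq42}) is
$$\Theta:=(\theta^MUv+\theta^KUy)+\theta^{K-M}(\theta^{-K}Vv).$$
By (\ref{eq41}) and $K=o(M)$,
$$\lambda^{-M}\big(\theta^MUv+\theta^KUy,\ \theta^{-K}Vv\big)\to(\epsilon Uv,0).$$
By (\ref{eq43}) and the surjectivity of $\Phi_v$, there is a real admissible $Q'=\lambda^MQ_0+o(\lambda^M)$ whose image under $\Phi_v$ is $(\theta^MUv+\theta^KUy,\ \theta^{-K}Vv)$. Thus $2Q'(\theta)w=\Theta$.

Choose an integral admissible $Q''$ at bounded distance from $Q'$ and congruent modulo $q$ to the constant identity matrix. We have $w_b\in qR$ for $b\ne*_\pm$, and the columns of $U-1$ and $V-1$ at $*_\pm$ vanish. Hence, modulo $q$,
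$$\Theta\equiv(U+V)w\equiv2w\equiv2Q''(\theta)w.$$
So the error $\gamma:=\Theta-2Q''(\theta)w$ lies in $qR^B$. Moreover
$$\theta^{M-K}\gamma=2(Q'-Q'')(\theta)\,(\theta^{M-K}v+y)=O(\lambda^{M-K}).$$

Let $\phi$ be the row vector with entry $1$ at $0_+$, entry $-1$ at $*_+$, and $0$ elsewhere. Then $\phi v=0$ and $\phi y=1$, so $\phi w=\theta^{K-M}$. The matrix $Z:=\theta^{M-K}\gamma\,\phi$ has entries in $qR$ and satisfies $Zw=\gamma$. By (b), $Z=2Q'''(\theta)$ with $Q'''$ integral, admissible, and of size $O(\lambda^{M-K})=o(\lambda^M)$. Then $Q_M:=Q''+Q'''$ satisfies (\ref{eq42}), and $\lambda^{-M}Q_M\to Q_0$.
\end{proof}

We can now prove Theorem \ref{thm1}. Take the data of Proposition \ref{prop41} with $M$ large. Put $N:=2M$, and let the set of types be $B\times\{0,1\}$, ordered lexicographically. Write the vertices as $(a,\kappa,t)$. Starting from $m_{ij}=0$, we add the following edges for all $t\in\Z/N$.
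\begin{itemize}
\item {\it Long edges.} For $a,b\in B$ and $|k|\le J$, add $(Q_M^{(k)})_{ab}$ to $m_{ij}=m_{ji}$, where $i=(a,0,t)$ and $j=(b,1,t-M+k)$.
\item {\it Short edges.} For each arrow $b\to a$ of delay $\delta$ and each $\kappa\in\{0,1\}$, let $i=(a,\kappa,t)$ and $j=(b,1-\kappa,t-\delta)$. If the label is $(2,2)$, add $1$ to $m_{ij}=m_{ji}$. If it is $(1,4)$, set $s(i):=j$. If it is $(4,1)$, set $s(j):=i$.
\end{itemize}
The map $s$ is well defined, because each element of $B$ owns at most one arrow. A short edge of label $(\alpha,\beta)$ adds $\alpha$ to $c_{ij}$ and $\beta$ to $c_{ji}$.

Condition (N1) holds, since every edge changes $\kappa$. For large $M$, no pair of vertices is joined by both a long and a short edge, and all entries of all $Q_M^{(k)}$ are positive of order $\lambda^M$. So (N2) holds, and the long edges already make $\Gamma$ connected. Also $\lambda^N\ge pN$, as $p=2|B|$ does not depend on $M$.

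Give the types $(a,0)$ and $(a,1)$ the same positive number $(w_a)_\lambda$. On vectors of this form, using that $Q_M$ is admissible, we see that $C(\lambda)$ acts as
$$(1-U_\lambda)+\lambda^{-N}(1-V_\lambda)+2\lambda^{-M}Q_M(\lambda).$$
Here an arrow $b\to a$ of delay $0$ contributes with $\delta=0$ to the row of $a$ and with $\delta=N$ to the row of $b$, because $b<a$. Hence (\ref{eq42}) gives (\ref{eq32}) for $z=\lambda$.

Let $X$ be the variety attached to this network and $f$ the map (\ref{eq31}); both can be taken over $\Q$. By Lemma \ref{lem22}, $X$ is a Calabi-Yau manifold, and $\dim X\to\infty$ as $M\to\infty$. By Proposition \ref{prop31}, $d_1(f)=\lambda$. By Proposition \ref{prop32} (1), all iterates of $f$ are primitive. Theorem \ref{thm1} is proved. \qed

\section{Proof of Theorem \ref{thm2}.}

By Remark \ref{rem1} (1), each of (2) and (3) implies (4). Assume (4). By Remark \ref{rem1} (2), $\lambda$ is both an eigenvalue and the spectral radius of an invertible integral matrix. So $\lambda$ is a unit, and its conjugates, being eigenvalues, have modulus at most $\lambda$. This gives (1).

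Now let $\lambda$ be a weak Perron unit, and let $k$ be the number of its conjugates of modulus $\lambda$. By Boyd's theorem \cite{Bo94}, its minimal polynomial is a polynomial in $x^k$. Hence $\lambda^k$ is a Perron unit. Take the connected network of Section 4 for $\lambda^k$, with $p$ types, period $N$, matrix $C(z)$ and map $f$. We choose $M$ so large that the multiplicities of the long edges are at least $2kN+8$.

Define a network with the same types and period $kN$ as follows. Join $(a,t)$ and $(b,t+k\delta)$ in the way that $(a,0)$ and $(b,\delta)$ were joined, and join no other pairs. Its graph consists of $k$ copies of $\Gamma$, permuted cyclically by $\sigma$, and its matrix is $C(z^k)$. Let $X'$ and $f'$ be the associated variety and map. By Proposition \ref{prop31}, the eigenvalues of $f'^*$ are the $k$-th roots of those of $f^*$. So $d_1(f')=\lambda$. By Lemma \ref{lem22} and Proposition \ref{prop32} (2), $X'$ is a product of Calabi-Yau manifolds and $f'$ is primitive. This proves (3).

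To obtain (2), add to the last network a new type $p+1$. Join each vertex $(p+1,t)$ to $(1,t)$ and to $(1,t+1)$, each by $2kN+8$ bilinear equations. The result is a connected network, so it defines a Calabi-Yau manifold $X''$. On it consider
$$f'':=\sigma_{X''}\circ\tau_{(p,0)}\circ\dots\circ\tau_{(1,0)},$$
in which the involution of the new type is omitted. By Lemma \ref{lem23}, $f''^*$ permutes the classes $h_{(p+1,t)}$, and it acts on the quotient of $N^1(X'')$ by these classes by the same matrix as $f'^*$. Hence $d_1(f'')=\lambda$, and Theorem \ref{thm2} is proved. \qed

\end{document}
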